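\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\h{\hspace*{5mm}}
\def\qed{\hfill$\square$\par\medskip}
\def\proof{\noindent{\it Proof.\ \ }}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Weighted Matching below Ratio Two\\ in the Semi-Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every fixed $\varepsilon>0$ we give a deterministic one-pass semi-streaming algorithm for maximum weighted matching in general graphs with approximation ratio $2-(\log n)^{-2/3-\varepsilon}$. It takes exponential time; a polynomial-time variant has ratio $2-\Omega(1/\log n)$. The best previous ratio was $2+\varepsilon$, and no constant below 2 is attainable. The first algorithm rests on an online fractional vertex cover, and we show that the exponent $2/3$ is optimal for such covers.
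\end{abstract}

\begin{center}{\small{\bf Keywords:} semi-streaming algorithm, weighted matching, online vertex cover, martingale}\end{center}

\subsection*{1 Introduction}
\textbf{Matching.} Let $G=(V,E)$ be a simple undirected graph on $n$ vertices with positive edge weights $w$. The \emph{maximum weighted matching problem} (MWM) asks for a set $M^*$ of pairwise disjoint edges of largest total weight. An algorithm has \emph{approximation ratio} $c$ if it always returns a matching of weight at least $w(M^*)/c$.

\head{Semi-Streaming Model.} A one-pass \emph{semi-streaming algorithm} \cite{Muthu,FKMSZ} reads the edges once, in an order chosen by an adversary, and has $\OO(n\polylog n)$ bits of memory. The model puts no bound on the running time. We assume that a constant number of input weights fits into memory.

\head{Matching in the Semi-Streaming Model.} The first ratio for MWM in one pass was 6, due to Feigenbaum et al.~\cite{FKMSZ}. McGregor \cite{McG} obtained 5.828, and Zelke \cite{Zelke} reached 5.585 by remembering edges that had left the matching. Epstein et al.~\cite{ELMS} continued with $4.91+\varepsilon$ and Crouch and Stubbs \cite{CS} with $4+\varepsilon$. The best ratio so far is the $2+\varepsilon$ of Paz and Schwartzman \cite{PS}, whose space bound was improved by Ghaffari and Wajc \cite{GW}. Their $\varepsilon$ may be as small as $1/\polylog n$, but the ratio stays above 2.

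Assadi, Jiang and Xiang \cite{AJX} recently proved that no constant ratio below 2 is possible, even for unweighted bipartite graphs. What remains is to determine whether the optimal ratio lies above or below 2, and by how much.

\head{Online Vertex Cover.} As explained in \cite{GW}, the algorithm of \cite{PS} maintains a dual solution that only grows, and drops every edge that this solution covers. For unweighted graphs such a solution is a fractional vertex cover built online. Tang and Zhang \cite{TZ} showed that no constant competitive ratio below 2 is possible for that problem either.

\head{Our Contribution.} We approximate MWM in general graphs, deterministically and in one pass, with ratio $2-(\log n)^{-2/3-\varepsilon}$ in exponential time and with ratio $2-\Omega(1/\log n)$ in polynomial time. By \cite{AJX} the subtracted term has to tend to zero. We also show that the exponent $2/3$ cannot be improved by using a better online cover. We do not prove that it is optimal among all semi-streaming algorithms. Section 2 describes the algorithm, Section 3 analyzes it, and Section 4 lists what is left open.

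\subsection*{2 The Algorithm}
Throughout, $n$ is sufficiently large; small graphs can be stored completely.

The decision to store an edge is delegated to a \emph{filter}. A filter works on a set $U$ of $N$ \emph{nodes} with positive integer \emph{capacities} $b_v\le N^4$, and we write $b(C)=\sum_{v\in C}b_v$. At each moment it declares every pair of distinct nodes \emph{open} or \emph{closed}. Its state changes only when an open pair is \emph{fed} to it. We require that it is deterministic, works in $\OO(N\polylog N)$ bits, and permits only $\OO(N\polylog N)$ feeds. The filter has \emph{margin} $\delta$ if at any moment, for every $C\subseteq U$ that meets all pairs fed so far, there are numbers $Y_v\ge0$ such that
\begin{itemize}
\item $Y_v=1$ for all $v\in C$,
\item $Y_u+Y_v\ge1$ for every pair $uv$ that has ever been closed, and
\item $\sum_v b_vY_v\le(2-\delta)\,b(C)$.
\end{itemize}

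Assume first that the weights are integers in $[1,n^3)$ and that the largest is at least $n^2$. Put $\lambda=1/\lceil\log^2n\rceil$, $c_0=0$ and $c_i=c_{i-1}+1+\lfloor\lambda c_{i-1}\rfloor$, stopping at the first $c_i\ge n^3$. For every vertex $v$ and every $i\ge1$ we create a node $(v,i)$ of capacity $c_i-c_{i-1}$, so $N=\OO(n\log^3n)$. The \emph{pairs of an edge} $uv$ are the pairs $\{(u,i),(v,j)\}$ with $c_i+c_j\le w(uv)$. This is a compressed form of graph unfolding \cite{KLST,BDL}. Figure \ref{Main} shows the algorithm.

\begin{figure}[ht]
\centering
\fbox{\parbox{11.3cm}{
{\bfseries Filtered Matching$(G)$}\\[1ex]
1\h $H:=\emptyset$; set up $\lambda^{-2}$ copies of the filter\\
2\h {\bfseries for} each input edge $uv$\\
3\h\h {\bfseries if} some pair of $uv$ is open in some copy {\bfseries then}\\
4\h\h\h feed one such pair to one copy in which it is open\\
5\h\h\h $H:=H\cup\{uv\}$\\
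6\h {\bfseries return} a maximum weighted matching of $H$
}}
\caption{\label{Main}The algorithm Filtered Matching}
\end{figure}

Each stored edge causes one feed, so $|H|=\OO(n\polylog n)$. Line 6 takes polynomial time and a linear number of words \cite{Edmonds}. Hence the algorithm respects the space bound.

Arbitrary weights are handled by the usual device of ignoring very light edges \cite{ELMS}. For each integer $j$ consider a run with weights $\lfloor w/n^j\rfloor$ that skips edges of rounded weight zero. Keep this run only while the largest weight seen lies in $[n^j,n^{j+3})$. Then three runs are alive at a time, and none of them has missed an edge. We answer with the run whose largest rounded weight is at least $n^2$. Rounding loses at most $n^{j+1}\le w(M^*)/n$.

It remains to supply filters. We give two.

\head{The Game Filter.} An \emph{online cover} receives a sequence of distinct pairs of nodes. It maintains nondecreasing values $y_v\in[0,1]$ with $y_u+y_v\ge1$ for every pair received. It has \emph{margin} $\delta$ if at all times
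\begin{equation}\label{margin}
\sum_{v\notin C}b_vy_v\le(1-\delta)\,b(C)\qquad\mbox{for every $C$ that meets all pairs received.}
\end{equation}
Suppose that such a cover exists, where $1/\delta$ is an integer of size $\polylog N$. Consider the following game on vectors $y\in[0,1]^U$ whose entries are multiples of $\delta/8$, starting from $y=0$. A pair is open if $y_u+y_v<1-\delta/4$. The adversary feeds an open pair, and the player must close it by raising $y_u$ and $y_v$. The player loses if (\ref{margin}) is ever violated. The Game Filter searches the game tree and makes the first move that avoids a loss.

\begin{lemma}\label{game}
The Game Filter is a filter with margin $\delta/2$.
\end{lemma}
\proof The player can avoid losing by running the online cover and copying its values at $u$ and $v$, rounded down. Every move raises $\sum_vy_v$ by at least $\delta/8$, so there are at most $8N/\delta$ feeds. A move is described by $\OO(\log N)$ bits, and (\ref{margin}) can be checked by enumerating the sets $C$. Thus a depth-first search fits into the space bound. Finally put $Y_v=1$ on $C$ and $Y_v=y_v/(1-\delta/4)$ elsewhere.\qed

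\head{The Mixing Filter.} This filter runs in polynomial time. It averages distributions along the fed pairs and uses their entropy as a potential, an idea taken from the cut-matching game \cite{KKOV}. Let $1/\kappa$ be the least integer with $\Lambda:=1/(6000\kappa^2)\ge\ln 2N$, and let $\alpha=\kappa/10^6$. Node $v$ has a \emph{load} $\ell_v$, initially 0, a \emph{reserve} $r_v$, initially 2, and a probability distribution $q_v$ on $U\times\{+,-\}$, initially concentrated on $(v,+)$. Exchanging the signs turns $q_v$ into $\bar q_v$. Put
$$p_v=\ell_v(1-\ell_v),\qquad y_v=\ell_v-1000\alpha p_v+\tfrac{\alpha}{2}(p_vr_v)^2 .$$
For a pair $uv$ let $D=1-y_u-y_v$. The pair is closed if $D\le0$. It is also closed if $D\le\kappa/8$ and the total variation distance of $q_u$ and $\bar q_v$, computed with error at most $1/8$, is at most $5/8$. All other pairs are open.

When $uv$ is fed, let $x=\kappa^4\min(b_u,b_v)$ and $R=\max(D,\kappa)$, and let $\chi$ be 1 if $D\le\kappa/8$ and 0 otherwise. With $\theta=x/b_u$ we add
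$$\theta\ \mbox{ to }\ell_u,\qquad \frac{\theta}{R}(\bar q_v-q_u)\ \mbox{ to }q_u,\qquad \frac{\theta}{R}\Big(r_v-r_u-\frac{\chi}{4\Lambda}\Big)\ \mbox{ to }r_u .$$
Node $v$ is updated symmetrically at the same time. Reserves are rounded up to multiples of $N^{-10}$.

The distributions are not stored. We keep the list of feeds with their coefficients. For a fixed node $c$, one replay of this list with $\OO(\log N)$ bits of precision yields $q_v(c,\pm)$ for all $v$. Hence a distance can be computed in polynomial time and within the space bound.

\subsection*{3 Approximation Ratio}
Our main result is the following theorem. Its proof is assembled near the end of the section.

\begin{theorem}\label{main}
Filtered Matching is a deterministic one-pass semi-streaming algorithm for MWM in general graphs.
\begin{itemize}
\item[a)] For every fixed $\varepsilon>0$, the Game Filter gives the ratio $2-(\log n)^{-2/3-\varepsilon}$.
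\item[b)] The Mixing Filter gives the ratio $2-\Omega(1/\log n)$ in polynomial time.
\end{itemize}
\end{theorem}

\noindent We first show that the margin of the filter carries over to the matching.

\begin{lemma}\label{reduction}
With a filter of margin $\delta\le1/2$ the ratio is at most $2-\delta+\OO(\lambda)$.
\end{lemma}
\proof We may assume integer weights as above. Let $M$ be the output. By Edmonds' theorem \cite{Edmonds} there are $\pi_v\ge0$ for the vertices and $\zeta_S\ge0$ for the odd vertex sets with $|S|\ge3$ such that
$$\pi_u+\pi_v+\sum_{S\ni u,v}\zeta_S\ge w(uv)\ \ (uv\in H),\qquad \sum_v\pi_v+\sum_S\zeta_S\frac{|S|-1}{2}=w(M).$$
For each $S$ with $|S|>1/\lambda$, add $\zeta_S/2$ to $\pi_v$ for all $v\in S$ and set $\zeta_S$ to zero. Afterwards the two sums $\Pi=\sum\pi_v$ and $Z=\sum\zeta_S(|S|-1)/2$ satisfy $\Pi+Z\le(1+2\lambda)w(M)$.

For $uv\in H$ let $d_{uv}=(w(uv)-\pi_u-\pi_v)^+$. These numbers sum to at most $Z$ over any matching in $H$, and to at most $\sum\zeta_S\binom{|S|}{2}\le Z/\lambda$ over all of $H$. So for some copy of the filter they sum to at most $\lambda Z$ over the edges that fed it.

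Let $C$ consist at first of the nodes $(v,i)$ with $c_{i-1}<\pi_v$. If $C$ misses a pair $\{(u,i),(v,j)\}$ fed to the chosen copy, then $d_{uv}\ge c_i-c_{i-1}$, and we add $(u,i)$ to $C$. In the end $b(C)\le(1+\lambda)\Pi+n+\lambda Z$. Take $Y$ from the definition of the margin and put $\hat Y_v=\sum_i(c_i-c_{i-1})Y_{(v,i)}$.

Since $\hat Y_v\ge\min(\pi_v,n^3)$, a stored edge has $w(uv)\le\hat Y_u+\hat Y_v+d_{uv}$. If $uv$ was dropped, all its pairs were closed. Let $w'=(w(uv)-2)/(1+\lambda)$. For $0<\xi<w'$ choose $i,j$ with $\xi\in(c_{i-1},c_i]$ and $w'-\xi\in(c_{j-1},c_j]$. Then $c_i+c_j\le(1+\lambda)w'+2=w(uv)$, so $Y_{(u,i)}+Y_{(v,j)}\ge1$. Integration over $\xi$ gives $\hat Y_u+\hat Y_v\ge w'$. Summing over $M^*$ we get
$$w(M^*)\le(1+\lambda)(2-\delta)\,b(C)+Z+n\le(2-\delta+\OO(\lambda))\,w(M)+\OO(n).$$
The last term is negligible because $w(M^*)\ge n^2$.\qed

\begin{lemma}\label{mixing}
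The Mixing Filter is a filter with margin $\Omega(1/\log N)$.
\end{lemma}
\proof We have $y_v\ge0$, and $\ell_v\ge1$ implies $y_v\ge1$. So only nodes of load below 1 are fed. Each feed raises some load by $\kappa^4$, hence there are $\OO(N/\kappa^4)$ feeds.

By Pinsker's inequality the entropy $\mathrm H$ satisfies
$$\mathrm H((1-\rho)q+\rho q')\ge(1-\rho)\mathrm H(q)+\rho\mathrm H(q')+2\rho(1-\rho)d^2,$$
where $d$ is the total variation distance of $q$ and $q'$. In a feed $\rho=\theta/R\le1/2$, and $\chi=1$ implies $d\ge1/2$. By induction $0\le2-r_v\le\mathrm H(q_v)/\Lambda$, so all reserves lie in $[1,2]$.

Put $\delta=\alpha\kappa$ and consider one feed. Let $Z=1-\ell_u-\ell_v$ and $\phi(\ell)=\ell(1-\ell)(1-2\ell)$. By Taylor's formula the increase of $b_uy_u+b_vy_v$, divided by $x$, is
\begin{align*}
2-2000\alpha Z&+\alpha\Big[r_u^2\phi(\ell_u)+r_v^2\phi(\ell_v)+\frac{(r_v-r_u)(p_u^2r_u-p_v^2r_v)}{R}\Big]\\
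&-1500\delta\chi\,(p_u^2r_u+p_v^2r_v)+\OO(\kappa^3).
\end{align*}
Here $D-500\alpha\le Z\le D$ and $D>0$, so $|Z|\le R$. Moreover $|p_u-p_v|\le|Z|$ and $|\phi(\ell_u)+\phi(\ell_v)|\le|Z|$. Let $S=|r_u-r_v|(p_u+p_v)$. The first two terms in the bracket total at most $4R+4S$. The numerator of the third is
$$-\tfrac12(r_u-r_v)^2(p_u^2+p_v^2)+\tfrac12(r_v^2-r_u^2)(p_u^2-p_v^2)\le-S^2/4+2SR .$$
So the bracket is at most $4R+6S-S^2/(4R)\le40R$. If $\chi=1$, then $R=\kappa$. If $\chi=0$, then $R\le8D$ and $40\alpha R-2000\alpha D\le-210\delta$, while $p_u^2+p_v^2\le1/8$. In both cases the whole expression is at most $2+41\delta-1500\delta(p_u^2+p_v^2)+\OO(\kappa^3)$. Let $\Gamma(\ell)=\int_0^\ell\xi^2(1-\xi)^2d\xi$ and let $X$ be the sum of $x$ over all feeds. It follows that
\begin{equation}\label{pot}
\sum_vb_v\big(y_v+1500\delta\,\Gamma(\ell_v)\big)\le(2+42\delta)X .
\end{equation}

Now let $C$ meet all fed pairs, and let $X_2$ be the part of $X$ coming from pairs inside $C$. Then $\sum_{v\in C}b_v\ell_v=X+X_2$. Let $C'=(C\times\{+\})\cup((U\setminus C)\times\{-\})$ and $e_v=|\mathbf 1_C(v)-q_v(C')|$, which is initially zero. A feed with exactly one node in $C$ preserves $\sum b_ve_v$. Any other feed raises it by at most $2x/\kappa$. Hence $\frac\kappa2\sum b_ve_v\le X_2$.

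Put $Y_v=1$ on $C$ and $Y_v=y_v+\frac\kappa2e_v$ elsewhere. These values never decrease, since a feed raises $y_u$ by more than $\theta/2$ and changes $e_u$ by at most $\theta/\kappa$. If $u,v\notin C$ and the distance of $q_u$ and $\bar q_v$ is at most $3/4$, then $e_u+e_v\ge1/4$. So $Y$ covers every pair that has ever been closed. By (\ref{pot}),
$$\sum_vb_vY_v\le\sum_{v\in C}b_v\big(1+(1+42\delta)\ell_v+1000\alpha p_v-1500\delta\,\Gamma(\ell_v)\big).$$
The expression in parentheses increases with $\ell_v\le1+\kappa^4$, and $\Gamma(1)=1/30$. Hence it is at most $2-7\delta$.\qed

\noindent For part a) of Theorem \ref{main} we need good online covers.

\begin{theorem}\label{online}
For every $\varepsilon>0$, all large $N$ and all positive capacities there is an online cover with margin $(\log N)^{-2/3-\varepsilon}$.
\end{theorem}

\noindent The symbols of the Mixing Filter are free again. Fix an integer $J\ge100$, on which all implicit constants may depend. Let $L$ be the least integer with $(5L^J)^3\ge\ln(2N+1)$, and put
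$$k=5L^J,\qquad P=k^3,\qquad h=k^{-2}L^{-20},\qquad \beta=kh,\qquad \delta=\beta^2 .$$
We will obtain the margin $\delta=\Theta((\log N)^{-2/3-40/(3J)})$.

The plan is as follows. The input may be taken to be random, so that the probability $p_v$ of $v\in C$ is a martingale. If a simple first strategy fails, most of its cost goes to pairs for which $p_u$ and $1-p_v$ move almost identically from then on. Nodes thus coalesce into clusters, and the logarithm of the cluster size is a clock that cannot exceed $P$. While $p_v$ crosses a window of width $\beta$ around $1/2$, the node $v$ causes about $k$ mergers itself. Only about a $1/k$ fraction of a cluster causes any given merger, so the clock of $v$ advances by about $k^2$. A second strategy profits from that advance.

\head{Random inputs.} An online cover assigns a vector to each of finitely many sequences. The online covers form a polytope, and (\ref{margin}) is linear. By the minimax theorem it suffices to treat a known distribution of instances, each consisting of a sequence of pairs and a set $C$ that meets them. With $X_v=\mathbf 1_C(v)$ and $B=\E\,b(C)$ the goal is
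\begin{equation}\label{goal}
\E\sum_vb_v(1-X_v)\,y_v\le(1-\delta)B
\end{equation}
for the final values $y_v$. As (\ref{goal}) is homogeneous, we may assume that with probability at least $3/4$ the sequence and $C$ are empty. We may also assume $B>0$.

We reveal the instance slowly. Given the pairs so far, let $\pi$ be the conditional distribution of the next event, which is either a new pair or the end of the sequence together with $C$. In one time step we take two events with $\pi_i,\pi_j>0$ and move $\min(h,\pi_i,\pi_j)$ from one to the other, in a direction chosen by a fair coin. Almost surely $\pi$ becomes a point mass after finitely many steps. The corresponding event then occurs in a time step of its own. Since $\pi$ is a martingale, the instance keeps its distribution.

We call a complete history a \emph{world}, regard all processes as constant after its end, and write $\E_t$ for the expectation given the history up to time $t$. A \emph{strategy} is a nondecreasing process $y(t)\in[0,1]^U$ that depends only on this history and covers each pair from its arrival on. A strategy yields an online cover of no larger expected cost: after $j$ pairs, use the conditional expectation, given these pairs, of $y$ at the $j$th arrival. This is valid because, given these pairs, the earlier coins are independent of the rest of the instance.

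Let $p_v(t)=\E_tX_v$ and call
$$z_v(t)=\frac k2+\frac{p_v(t)-1/2}{h}$$
the \emph{position} of $v$. It is a martingale with steps of size at most 1, which starts below $-1$ and ends at $k/2\pm1/(2h)$. Once a pair $uv$ has arrived, its \emph{slack} $s=z_u+z_v-k$ is a martingale with values in $[0,1/h]$. A node \emph{enters} when $z_v\ge-1$ for the first time. At that time $p_v\ge1/3$, so the entering nodes have expected total capacity at most $3B$.

\head{The first strategy.} Every node has an \emph{age} $a_v\in[0,k]$, initially 0, and $y_v=a_v/k$. After each step we raise $a_v$ to $\min(z_v-1,k)$ if it is smaller, and call this \emph{forced} aging. If a pair $uv$ arrives with $a_u+a_v<k$, we raise $a_u$ by $x/b_u$ and $a_v$ by $x/b_v$, with $x$ chosen so that the sum becomes $k$. We call this a \emph{link} with \emph{flow} $x$. Amounts of aging are always weighted by capacities.

During forced aging $1\le z_v-a_v\le2$. During a link $|z_u-a_u|\le1$, since $a_u\le k-a_v\le k-z_v+1\le z_u+1$; the same holds for $v$. In particular an age changes by at most 2 per step, and only nodes that have entered can age. All nodes of $C$ end with age $k$.

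\begin{lemma}\label{first}
If the first strategy violates (\ref{goal}), then the expected amount of forced aging and the sum $\E\sum_{\rm links}xs$ are both $\OO(kB/L^{20})$. Here $s$ is the slack at the time of the link.
\end{lemma}
\proof Let $\bar p(a)=1/2+h(a-k/2)$, and let $z_v[a]$ be the position at the stopping time at which the age of $v$ passes $a$. Optional stopping gives
$$\E\int_0^{a_v(\infty)}\Big(1-\frac{X_v}{\bar p(a)}\Big)da=-h\,\E\int_0^{a_v(\infty)}\frac{z_v[a]-a}{\bar p(a)}\,da .$$
The left side equals $\E(1-X_v)a_v(\infty)-k(1+\OO(\beta^2))\,\E X_v$. Multiply by $b_v$, sum, and use $1/\bar p=2+\OO(\beta)$ and $|z_v[a]-a|\le2$. If (\ref{goal}) fails, this yields
$$\E\sum_vb_v\int_0^{a_v(\infty)}(z_v[a]-a)\,da\le\OO(\beta^2/h+\beta)\,kB=\OO(kB/L^{20}).$$
Forced aging contributes at least its amount to the left side, and a link contributes at least $xs$.\qed

\noindent From now on we assume that the first strategy violates (\ref{goal}).

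A \emph{path} is an eventually constant real sequence $f$ whose steps $d_i=|f(i)-f(i-1)|$ are at most 1. For a set $I$ of times let $q_f(I)=(\sum_{i\in I}d_i^2)^{1/2}$. The \emph{oscillation} of $f$ on $I$ is its maximum minus its minimum. A node $v$ that enters at time $t_0$ is \emph{regular} if $f=z_v$ has the following properties for all $t_0\le i\le j$.
\begin{itemize}
\item[(R1)] If $q_f(i,j]^2\le4$, then the oscillation on $[i,j]$ is at most $L$.
\item[(R2)] If the oscillation on $[i,j]$ is at most $20L$, then $q_f(i,j]^2\le L^3$.
\item[(R3)] $q_f(t_0,\infty)\le P/2$.
\end{itemize}

\begin{lemma}\label{regular}
The entering nodes that are not regular have expected total capacity $o(B)$.
\end{lemma}
\proof Condition on the history up to $t_0$. Since $\E\,q_f(t_0,\infty)^2\le h^{-2}=o(P^2)$, (R3) fails with probability $o(1)$. For $m=0,\dots,P^2$ let $t_m$ be the first time $t\ge t_0$ with $q_f(t_0,t]^2\ge m$.

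The processes $\exp(\pm\frac12(f(t)-f(t_m))-\frac14q_f(t_m,t]^2)$ are supermartingales, because $e^{\xi-\xi^2}\le1+\xi$ for $|\xi|\le1/2$. So with probability $1-e^{-\Omega(L)}$ the path stays within $L/2$ of $f(t_m)$ as long as $q_f(t_m,t]^2\le5$.

From any stopping time, the expected sum of squared steps until $f$ has moved by more than $20L$ is at most $(20L+1)^2$. Hence with probability at least $1/2$ the sum cannot reach $1000L^2$ without such a move. By repetition, with probability $1-e^{-\Omega(L)}$ the sum starting at $t_m$ cannot reach $L^3-2$ unless the oscillation exceeds $20L$.

As $P$ is polynomial in $L$, a union bound over $m$ gives (R1) and (R2).\qed

\head{Labels.} We now attach a random label to each path. Paths with nearly the same future will usually get the same label. Nearness after time $t$ is measured by the seminorm
$$\|g\|_t=|g(t)|+q_g(t,\infty)+\sup_{t\le t_0\le t_1\le\cdots}\Big(\sum_{j=1}^{2P^3}(g(t_j)-g(t_{j-1}))^2\Big)^{1/2}.$$

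\begin{lemma}\label{slack}
The slack of a pair that has arrived by time $t$ satisfies $\E_t\|s\|_t\le L\,(s(t)+h)$.
\end{lemma}
\proof Let $1<p<\infty$ and $r>2$. For a bounded martingale $s$, both $q_s(t,\infty)$ and the $r$-variation $\sup(\sum_j|s(t_j)-s(t_{j-1})|^r)^{1/r}$, taken over all increasing sequences of times, have $p$-norm at most a constant $C_{p,r}$ times that of $s(\infty)$. These are the inequalities of Burkholder \cite{Burk} and L\'epingle \cite{Lep}. By H\"older's inequality the last term of $\|s\|_t$ is at most $(2P^3)^{1/2-1/r}$ times the $r$-variation. Further,
$$(\E_ts(\infty)^p)^{1/p}\le(h^{1-p}s(t))^{1/p}\le h^{2/p-2}(s(t)+h).$$
Both $P$ and $1/h$ are polynomial in $L$. So it suffices to choose $p$ close to 1 and $r$ close to 2, depending on $J$.\qed

A \emph{test} is a tuple $T=(i_1,i_2,i_3,i_4,y)$ of integers with $1\le i_1\le i_2$ and $1\le i_3\le i_4$. Its \emph{span} is the interval $[i_-,i_+]$ from the smallest to the largest of its four times, and $i_-$ is its \emph{start}. Let
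$$\mu_f(T)=\max\{f(j')-f(j):j\in[i_1,i_2],\ j'\in[i_3,i_4]\}.$$
A path $f$ \emph{passes} $T$ if $\mu_f(T)\le y+2$, and otherwise it \emph{fails} $T$. Define
$$A_f(T)=d_{i_1}d_{i_2}d_{i_3}d_{i_4}\,\big(L^2-q_f[i_-,i_+]\big)^+\Big(1-\frac{q_f[i_-,\infty)}{P}\Big)^+\big(2-|y-\mu_f(T)|\big)^+ .$$
The \emph{sample} of $f$ is a random multiset of tests with independent Poisson multiplicities of means $A_f(T)^2$. It is finite, and $f$ passes all its tests. Let $Q_t(f)$ consist of the sampled tests that start after $t$.

Tests see only differences of $f$. We add its approximate values by the binary scheme of continual counting \cite{DNPR}. Let $t_1>t_2>\cdots$ be the distinct starts in the sample. Let $i'$ be $i$ with its lowest nonzero binary digit cleared, and read $f(t_0)$ as 0. For each $t_i$ with $i\le P^3$ we draw an independent \emph{record} $R_i$. It is an integer within distance less than 1 of $\xi=f(t_i)-f(t_{i'})$, and takes such a value $m$ with probability $\cos^2(\frac\pi2(m-\xi))$. The sum $R_i+R_{i'}+R_{i''}+\cdots$ differs from $f(t_i)$ by $\OO(\log P)\le L$.

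The \emph{label of $f$ at time $t$} consists of $Q_t(f)$ and the records with $t_i>t$. It determines the labels at all later times.

In a given world we call the $2N$ paths $z_v$ and $k-z_v$ \emph{centers}. If $\mathrm{fail}(c,Q)$ is the number of tests in $Q$ that the center $c$ fails, put
$$\Psi(Q)=\ln\Big(1+\sum_ce^{-\mathrm{fail}(c,Q)}\Big)\in[0,P],\qquad \gamma_Q(c)=e^{-\mathrm{fail}(c,Q)-\Psi(Q)} .$$
Let $\gamma_Q(T)$ be the sum of $\gamma_Q(c)$ over the centers that fail $T$. Adding $T$ to $Q$ multiplies $e^{\Psi}$ by $1-(1-1/e)\gamma_Q(T)$, so
\begin{equation}\label{drop}
(1-1/e)\,\gamma_Q(T)\le\Psi(Q)-\Psi(Q+T)\le\gamma_Q(T)\le1 .
\end{equation}
Let $\psi_t(f)$ be the mean of $\Psi(Q_t(f))$ over the sample, with the world fixed. It is nondecreasing in $t$.

\begin{lemma}\label{labels}
In every world, for all paths $f,g$ and all $t$:
\begin{itemize}
\item[a)] The sample of $f$ has expected size $\OO(L^{20}P^2)$.
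\item[b)] The labels of $f$ and $g$ at time $t$ have total variation distance at most $L^{11}\|f-g\|_t$.
\item[c)] $|\psi_t(f)-\psi_t(g)|=\OO(\sqrt P)\,(1+L^{11}\|f-g\|_t)$.
\end{itemize}
\end{lemma}
\proof For b) we may assume $\eta:=\|f-g\|_t\le1$. A test that starts after $t$ and has $A_f\ne0$ or $A_g\ne0$ satisfies $q_f[i_-,i_+]<L^2+1$ and $q_f[i_-,\infty)<P+1$. Cut the times $i>t$ with $q_f[i,\infty)<P+1$ into consecutive blocks, ending a block as soon as its $q_f$ reaches $L^2+1$. There are at most $P^2$ blocks. Every relevant span lies in a union $W$ of at most two consecutive blocks.

Fix $W$ and let $e_W$ be $q_{f-g}(W)$ plus the oscillation of $f-g$ on $W$. The vectors $(d_{i_1}d_{i_2}d_{i_3}d_{i_4})$ of $f$ and $g$, indexed by $W^4$, have Euclidean norm $\OO(L^8)$ and distance $\OO(L^6e_W)$. The other three factors of $A$ are bounded by $L^2$, 1 and 2. Between $f$ and $g$ they change by at most $e_W$, $\eta/P$ and $e_W$. For given times only eight values of $y$ matter. So the tests with span in $W$ contribute $\OO(L^{20})$ to $\sum A_f^2$, which proves a) on taking $g=f$ and $t=0$. They contribute $\OO(L^{20})(e_W^2+\eta^2/P^2)$ to $\sum(A_f-A_g)^2$. The sets $W$ split into two families of disjoint intervals, so $\sum e_W^2=\OO(\eta^2)$. Hence $\sum(A_f-A_g)^2=\OO(L^{20}\eta^2)$.

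We use the Hellinger bound: the squared total variation distance of product distributions $\prod\mu_i$ and $\prod\mu_i'$ is at most $\sum_i\|\sqrt{\mu_i}-\sqrt{\mu_i'}\|_2^2$. For Poisson laws with means $A^2$ and $A'^2$ the summand is at most $(A-A')^2$. So $Q_t(f)$ and $Q_t(g)$ have distance $\OO(L^{10}\eta)$.

Suppose they agree. The square root of the law of a record is Lipschitz in $\xi$. Group the indices $i$ by their lowest nonzero digit. In each of the $\OO(\log P)$ groups one index has $i'=0$, and the others have disjoint intervals $[t_i,t_{i'}]$. Thus the records add $\OO(\eta\sqrt{\log P})$ to the distance, and b) follows.

For c) we use the Poincar\'e inequality for Poisson samples \cite[Theorem 18.7]{LP}, followed by (\ref{drop}). For $Q=Q_t(f)$, with sums over the tests that start after $t$,
$$\operatorname{Var}\Psi(Q)\le\sum_TA_f(T)^2\,\E\big(\Psi(Q+T)-\Psi(Q)\big)^2\le\sum_c\nu_c\,\E\gamma_Q(c),$$
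where $\nu_c$ is the mean of the Poisson variable $\mathrm{fail}(c,Q)$. Centers with $\nu_c\le4P$ contribute at most $4P$. Since $\E\gamma_Q(c)\le e^{-\nu_c/2}$ and $2N\le e^P$, the others contribute at most $P$. So the variance is at most $5P$. By Chebyshev's inequality, two paths whose labels have distance at most $1/2$ differ by $\OO(\sqrt P)$ in $\psi_t$. Now divide the segment from $f$ to $g$ into $\lceil2L^{11}\|f-g\|_t\rceil$ equal parts and apply b).\qed

For a link $uv$ at time $t$ let $\vartheta$ be the distance between the labels of $z_u$ and $k-z_v$ at time $t$, plus the corresponding distance for $z_v$ and $k-z_u$. Lemmas \ref{first}, \ref{slack} and \ref{labels} give
\begin{equation}\label{broken}
\E\sum_{\rm links}x\vartheta=\OO(kB/L^8).
\end{equation}

\head{Clusters.} A \emph{particle} consists of a world, a node $v$, a sign, and an outcome of the sample and records of its path. For the sign $+$ the path is $z_v$ and the \emph{level} at time $t$ is $a_v(t)$. For the sign $-$ the path is $k-z_v$ and the level is $k-a_v(t)$. The \emph{mass} of a particle is $b_v$ times the probability of its world and outcome. The particles whose level ever changes have mass at most $6B$. In a link $uv$ the levels of $(u,+)$ and $(v,-)$ move towards each other until they meet, and so do those of $(v,+)$ and $(u,-)$.

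A \emph{cluster} at time $t$ is the set of all particles with a given world and a given label at time $t$. Its \emph{parent} is the cluster at time $t+1$ that contains it. The clusters of a world form a tree of finite depth, rooted at the end of that world.

Let $I_0=[2k/5,3k/5)$, which has length $L^J$. Split it repeatedly into $L$ equal half-open parts, down to length $L^4$. All intervals obtained are \emph{cells}, and those of length $L^4$ are \emph{short}. For a cell $I$ of length $r$ let $\tau_I(a)=(1-\operatorname{dist}(a,I)/r)^+$. For a cluster $K$ at time $t$ let $m_I(K)$ be the mass of $K$, with each particle weighted by $\tau_I$ of its level at time $t$.

A \emph{visit} is a particle together with a cell that contains its level at some time. It has the mass of the particle. Its \emph{clusters} are those that contain the particle at these times. A visit to a short cell $I$ is \emph{flat} if all its clusters satisfy
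$$m_I(K)\le L^{5-J}\,m_{I_0}(K).$$

\begin{lemma}\label{flat}
The visits to short cells that are not flat have total mass $o(kB/L^4)$.
\end{lemma}
\proof Fix a cell length $r<L^J$. Let $\mathrm{err}_I(K)$ be $m_I(K)$ minus the sum of $m_I$ over the children of $K$. We first show that
\begin{equation}\label{err}
\sum_{|I|=r}\sum_K|\mathrm{err}_I(K)|=\OO\Big(\frac{kB}{rL^4}\Big).
\end{equation}
At time 0 all $m_I$ vanish, so errors arise only from changes of level. Since $\sum_I|\tau_I'|\le2/r$, a unit of aging contributes $\OO(1/r)$. By Lemma \ref{first} this suffices for forced aging. It also suffices for the links that meet within distance 2 of a multiple of $r$, whose expected total flow is $\OO(kB/r)$. During any other link each $\tau_I$ is linear on the levels involved. The two opposite movements then cancel, except where the laws of the labels differ. Such a link contributes $\OO(x\vartheta/r)$ times the probability of its world. So (\ref{err}) follows from (\ref{broken}).

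Now fix a world and a cell $W$ of length $Lr$. Let $\mu(K)$ be the vector of the values $m_I(K)$ for the $L$ parts $I$ of $W$. The sum $|\mu(K)|$ of its entries is at most $2m_W(K)$. Put $\varphi(K)=\mu(K)/|\mu(K)|$, or any probability vector if $\mu(K)=0$, and $F(K)=|\mu(K)|\,\|\varphi(K)\|_2^2$. Mark the root. Going down the tree, mark $K$ if $\|\varphi(K)-\varphi(K^*)\|_2>1/L$, where $K^*$ is the nearest marked proper ancestor of $K$.

Let $K_0$ be marked, with $\varphi_0=\varphi(K_0)$. The linear form $\ell(\mu)=\sum_I(2\varphi_{0,I}-\|\varphi_0\|_2^2)\mu_I$ has coefficients in $[-1,2]$ and satisfies
$$F(K)-\ell(\mu(K))=|\mu(K)|\,\|\varphi(K)-\varphi_0\|_2^2 .$$
Sum this over the marked $K$ with $K^*=K_0$. Their vectors $\mu(K)$ add up to $\mu(K_0)$, apart from the errors at $K_0$ and at the unmarked $K$ with $K^*=K_0$. If $e(K_0)$ is the total absolute value of these errors, we get
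$$L^{-2}\sum|\mu(K)|\le\sum F(K)-F(K_0)+2e(K_0).$$
Summation over $K_0$ telescopes, and $F\ge|\mu|/L$ at the root. So the sum of $|\mu(K)|$ over all marked clusters is at most $2L^2$ times the total error. Over all worlds and all $W$, this is $\OO(kB/(rL^2))$ by (\ref{err}).

Call a visit to a part $I$ of $W$ \emph{bad} if one of its clusters has $m_I(K)>\frac{4\ln L}{L}\,m_W(K)$. A particle with level in $W$ contributes at least its mass to $|\mu(K)|$. Hence the visits to cells $W$ that have a cluster marked for $W$ have mass $\OO(kB/(rL^2))$. Each contains at most $L$ bad visits. In any other visit to $W$ the clusters are consecutive, because levels are monotone, so they share the same $K^*$. At most $L/\ln L$ entries of $\varphi(K^*)$ exceed $(\ln L)/L$, and only these can give bad visits. There are $\OO(k/(Lr))$ cells $W$. Altogether the bad visits to cells of length $r$ have mass $\OO(kB/(r\ln L))$.

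Each of them contains at most $r/L^4$ visits to short cells, and there are $J-4$ values of $r$. A visit to a short cell that lies in no bad visit is flat, since $(4\ln L/L)^{J-4}\le L^{5-J}$.\qed

For a cluster $K$ at time $t$ let $\Delta(K)\ge0$ be the increase of $\Psi$ from the tests in its label to those in the label of its parent, with $\Delta=0$ at a root. If $\Delta(K)>0$, then $t+1$ is one of the starts $t_i$. If moreover $i\le P^3$, we say that $K$ is \emph{located at} $R_i+R_{i'}+\cdots$. The location depends on the label alone. It lies within $L$ of $f(t+1)$ for the path $f$ of every particle in $K$. A visit to a short cell $I$ is \emph{rich} if those of its clusters that are located in $I$ have $\sum\Delta(K)\ge1/7$.

\begin{lemma}\label{rich}
The rich visits have total mass $\Omega(kB/L^4)$.
\end{lemma}
\proof Consider the links between regular nodes that meet in $I_0$, at distance at least $L^2$ from all multiples of $L^4$. Every node of $C$ ages through the whole of $I_0$. By Lemmas \ref{first} and \ref{regular}, these links therefore have expected total flow $\Omega(kB)$.

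Fix such a link $uv$ at time $t$ in some world. Let $f=z_u$ and $g=k-z_v$, and let $I$ be the short cell containing the level $a$ at which $(u,+)$ and $(v,-)$ meet. Up to time $t$ we have $f\le a+1$ and $g\ge a-1$. Let $t_f$ and $t_g$ be the times at which the two levels reach $I$. Then $f(t_f)\le a-L^2+2$ and $g(t_g)\ge a+L^2-2$, whereas $g(t)\le f(t)$. So there is a last time $j<t$ with $g(j)-f(j)\ge10L$, and $j\ge t_f,t_g$. On $[j,t]$ both paths stay within $11L$ of $a$ and have oscillation at most $20L$. By (R2), $q_f(j,t]^2$ and $q_g(j,t]^2$ are at most $L^3$.

For $m\in\{j,t\}$ consider the sets
$$\mathcal L_m=\{i\le m:q_f(i,m]<1\},\qquad\mathcal R_m=\{i>m:q_f(m,i)<1\}.$$
Both $f(t_f)$ and $f(\infty)$ are farther than $L$ from $f(m)$. So by (R1) the two sets lie after $t_f$, and each has $1\le q_f^2<2$. Also, $f$ has oscillation at most $L$ on their union. Let $\mathcal T_f$ consist of the tests with $(i_1,i_2,i_3,i_4)\in\mathcal L_t\times\mathcal R_t\times\mathcal L_j\times\mathcal R_j$ and $y=\lceil\mu_f(T)\rceil$. Their spans have $q_f^2\le L^3+4$. With (R3) this gives $\sum_{T\in\mathcal T_f}A_f(T)^2\ge L^4/16$. A path $c$ that passes one of these tests satisfies
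$$c(j)-c(t)\le f(j)-f(t)+2L+3 .$$
In the same way, with the roles of $j$ and $t$ exchanged, we get a family $\mathcal T_g$ for $g$. Passing one of its tests implies
$$c(t)-c(j)\le g(t)-g(j)+2L+3 .$$
The right sides add up to at most $-6L+6<0$. Hence no center passes both a test of $\mathcal T_f$ and a test of $\mathcal T_g$.

Couple the outcomes for $f$ and $g$ so that their labels at time $t$ agree with probability at least $1-\vartheta$. With probability $1-\vartheta-o(1)$ three things happen: $Q_t(f)=Q_t(g)=:Q$, the samples contain tests $T_f\in\mathcal T_f$ and $T_g\in\mathcal T_g$ respectively, and both have at most $P^3$ tests. The last uses Lemma \ref{labels}\,a). Since $f$ is a center that passes all of $Q$, we have $\sum_c\gamma_Q(c)\ge1/2$. Thus $\gamma_Q(T_f)+\gamma_Q(T_g)\ge1/2$.

By symmetry assume $\gamma_Q(T_f)\ge1/4$, and let $i\in\mathcal L_j$ be the start of $T_f$. By (\ref{drop}), $\Psi(Q_t(f))-\Psi(Q_{i-1}(f))>1/7$. The level of $(u,+)$ lies in $I$ from time $i-1$ to $t$, and $f$ is within $12L$ of $a$ on $[i,t]$. So the clusters responsible for this increase are located in $I$, and the visit is rich.

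Thus the probabilities that the visits of $(u,+)$ and of $(v,-)$ to $I$ are rich add up to at least $1-\vartheta-o(1)$. Multiply by $x$, sum over our links and average over the worlds. By (\ref{broken}) the result is $\Omega(kB)$. In one world the links counted for a given node $u$, sign and cell have flow at most $b_uL^4$. The lemma follows.\qed

By the last two lemmas, the visits that are both flat and rich have mass $\Omega(kB/L^4)$. Let $K$ be located in the short cell $I$. The flat visits to $I$ that have $K$ among their clusters have mass at most $L^{5-J}m_{I_0}(K)$. Each cluster is located in at most one short cell, so
\begin{equation}\label{advance}
\sum_Km_{I_0}(K)\,\Delta(K)\ge L^{J-5}\cdot\Omega(kB/L^4)=\Omega(k^2B/L^9).
\end{equation}

\noindent{\it Proof of Theorem \ref{online}.\ \ } We give a second strategy that satisfies (\ref{goal}). Define the \emph{clock} of $v$ as
$$\Phi_v(t)=\frac{1}{2P}\,\E_t\big[\psi_t(z_v)+\psi_t(k-z_v)\big]\in[0,1].$$
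When a pair $uv$ arrives with slack $s$, Lemmas \ref{slack} and \ref{labels}\,c) and $J\ge100$ give
\begin{equation}\label{sync}
\beta\,|\Phi_u-\Phi_v|\le\beta L^{13}P^{-1/2}(s+1)\le\delta(s+1)\le hs+\delta .
\end{equation}
Let $\sigma_v\le\sigma_v'$ be the first times, possibly infinite, at which
$$p_v\ge\tfrac12-\beta(1+\Phi_v)\qquad\mbox{and}\qquad p_v\ge\tfrac12+\beta(1+\Phi_v)-\delta$$
hold, respectively. At each of the two times we raise $y_v$ by $1/2$. Suppose $uv$ arrives and $u$ violates the first inequality. Since $p_u+p_v=1+hs$, (\ref{sync}) shows that $v$ satisfies the second, so $y_v=1$. The same holds with $u$ and $v$ exchanged, and in the remaining case $y_u,y_v\ge1/2$. So every pair is covered.

Fix $v$ and drop the index. Both times are finite if $X=1$. Hence $\E X=\E[p(\sigma);\sigma<\infty]$, and
$$\E[1-X;\sigma<\infty]=\E X+\E[1-2p(\sigma);\sigma<\infty].$$
The same holds for $\sigma'$. When these times are finite, $p(\sigma)\ge\frac12-2\beta$ and $p(\sigma')\le\frac12+2\beta+h$. Therefore $\Pr[\sigma<\infty]\le3\,\E X$ and $\Pr[\sigma<\infty=\sigma']=\OO(\beta)\,\E X$. Inserting the two thresholds we obtain
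$$\E(1-X)y\le(1+\OO(\delta))\,\E X-\beta\,\E[\Phi(\sigma')-\Phi(\sigma)].$$
Since $\sigma$ and $\sigma'$ are stopping times, the last expectation does not change if $\E_t$ is omitted from the definition of $\Phi$.

If $\tau_{I_0}$ is positive at the level of a particle of $v$ at time $t$, then $k/5<a_v(t)<4k/5$. So $v$ has entered and its position has never exceeded $k$, which implies $\sigma_v\le t<\sigma_v'$. Thus $2P\sum_vb_v\E[\Phi_v(\sigma_v')-\Phi_v(\sigma_v)]$ is at least the left side of (\ref{advance}). The expected cost is therefore at most
$$\Big(1+\OO(\delta)-\Omega\Big(\frac{\beta k^2}{PL^9}\Big)\Big)B=\big(1+\OO(\delta)-\Omega(L^{11}\delta)\big)B\le(1-\delta)B .$$
So for every distribution one of the two strategies achieves (\ref{goal}). It remains to choose $J>40/(3\varepsilon)$.\qed

\noindent{\it Proof of Theorem \ref{main}.\ \ } The space bound was checked in Section 2. We have $\log N=\Theta(\log n)$ and $\lambda=o(1/\log n)$. Part b) follows from Lemmas \ref{reduction} and \ref{mixing}. For part a) we may assume $\varepsilon<1/3$. Apply Theorem \ref{online} with $\varepsilon/2$, and then Lemmas \ref{game} and \ref{reduction}.\qed

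Finally we show that the exponent in Theorem \ref{online} is the right one. The construction uses the reflected and delayed random walks of \cite{AJX}; see \cite{TZ} for the constant-factor bound on online covers. We add unevenly spaced states and geometric delays, which keep the instance small.

\begin{theorem}\label{lower}
For all large $N$ there are capacities for which every online cover has margin $\OO((\log\log N)^2/(\log N)^{2/3})$.
\end{theorem}
\proof For a large integer $m$ take the states $\frac12\pm i/m^2$ with $0\le i\le m$ and $\frac12\pm1/j$ with $2\le j\le m$. Consider the martingale that moves to an adjacent state in each step and is absorbed at 0 and 1. If $a^+$ is the state above $a$, the walk from $a$ never reaches $a^+$ with probability $e(a)=(a^+-a)/a^+$.

Let $\theta$ be the time that the walk from $x$ needs to leave $(0,a)$. Each step from a state $c$ raises the expected distance to $c$ by at least the smaller gap next to $c$. The total rise is at most $2(a-x)$. The reciprocals of the gaps sum to $\OO(m^3)$, so $\E\theta=\OO(m^3)(a-x)$. By the Markov property $\E\binom\theta j\le\OO(m^3)^{j-1}\E\theta$. Hence some $\gamma=\Theta(m^{-3})$ satisfies $\E(1+\gamma)^\theta\le1+(a-x)/4$ for all states $x<a$.

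Let $a=\frac12+\xi<1$ with $\xi>0$, and let $x=1-a$. The choice of states gives $e(a)/e(x)\le\frac{1+\xi}{1-\xi}\le2$. Therefore
\begin{equation}\label{dom}
\frac{e(a)}{e(x)}\,\E\big[(1+\gamma)^\theta;\ \mbox{exit at }a\big]\le\frac{1+\xi}{1-\xi}\cdot\frac{1-2\xi}{1+2\xi}+\xi\le1 .
\end{equation}
Start the walk at the lowest positive state $1/6$, at a time $t\ge0$ chosen with probability proportional to $(1+\gamma)^{-t}$. Let $F_t(a)$ be the probability of first reaching $a$ at time $t$, and put $\mu_t(a)=F_t(a)e(a)$. The sequence $(1+\gamma)^tF_t(x)$ is nondecreasing. So (\ref{dom}) gives $\mu_t(a)\le\mu_t(1-a)$ for $\frac12<a<1$. The sum of $\mu_t(a)$ over all $t$ and these $a$ is the probability of exceeding $1/2$ and ending at 0, which is $1/6-\OO(m^{-2})$.

Stop at time $T=\lceil m^3\ln^2m\rceil$. Round the transition probabilities to multiples of $1/q$, where $q=2m^7$, keeping the symmetry about $1/2$. This changes the law of the walk by $\OO(m^{-3})$ in total variation. Let $\mu'_t(a)$ be the probability that the new walk ends at 0 and first attains its maximum $a$ at time $t$.

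A node consists of a side, a starting time and a string in $\mathbb Z_q^T$. Its capacity is $q^{-T}$ times the probability of its starting time. Draw one uniform string in $\mathbb Z_q^T$ and add it to all strings. The $t$th letter of the sum drives step $t$ of the walk of the node, by mirrored rules on the two sides. At each time $t$ and for each $0<a<1$, present all pairs of a left node that first reaches $a$ and a right node that first reaches $1-a$ at this time, provided that their last $T-t$ letters agree. From then on the two walks are mirror images. So the set $C$ of nodes that do not end at 0 meets all pairs, and $b(C)=1/3+\OO(m^{-3})$.

For fixed $t$, $a$ and last letters, the pairs form a complete bipartite graph. The smallest values of $y$ on its two sides add up to at least 1, before any later letter of the random string is used. Charge each node outside $C$ at the time it first attains its maximum. This gives
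$$\E\sum_{v\notin C}b_vy_v\ge\sum_{t,a}\min\big(\mu_t'(a),\mu_t'(1-a)\big)\ge\tfrac13-\OO(m^{-2}).$$
So the margin is $\OO(m^{-2})$, while $\log N=\OO(m^3\log^3m)$. Other values of $N$ are reached by adding unused nodes.\qed

\subsection*{4 Conclusion}
One pass and $\OO(n\polylog n)$ bits suffice to approximate MWM in general graphs with a ratio below 2. The gain over 2 is at least $(\log n)^{-2/3-\varepsilon}$, and by \cite{AJX} it cannot be a constant. Theorems \ref{online} and \ref{lower} determine the best margin of an online cover as $(\log N)^{-2/3+o(1)}$.

Two questions remain open. The first is whether $2/3$ is also the optimal exponent for semi-streaming algorithms. Theorem \ref{lower} does not settle this, because the values $Y$ of a filter may depend on $C$, as they do in the Mixing Filter. The second concerns efficiency. Our algorithms use more time and more logarithmic factors of space than those of \cite{Zelke,GW}, and we do not know whether the exponent $2/3$ can be reached in polynomial time.

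\begin{thebibliography}{99}\small
\bibitem{AJX} S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{BDL} A. Bernstein, A. Dudeja, Z. Langley. A framework for dynamic matching in weighted graphs. STOC 2021.
\bibitem{Burk} D. L. Burkholder. Martingale transforms. \emph{Ann. Math. Statist.} 37, 1966.
\bibitem{CS} M. Crouch, D. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. APPROX 2014.
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
\bibitem{Edmonds} J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.
\bibitem{ELMS} L. Epstein, A. Levin, J. Mestre, D. Segev. Improved approximation guarantees for weighted matching in the semi-streaming model. \emph{SIAM J. Discrete Math.} 25, 2011.
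\bibitem{FKMSZ} J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, J. Zhang. On graph problems in a semi-streaming model. \emph{Theoret. Comput. Sci.} 348, 2005.
\bibitem{GW} M. Ghaffari, D. Wajc. Simplified and space-optimal semi-streaming $(2+\varepsilon)$-approximate matching. SOSA 2019.
\bibitem{KLST} M.-Y. Kao, T.-W. Lam, W.-K. Sung, H.-F. Ting. A decomposition theorem for maximum weight bipartite matchings. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{KKOV} R. Khandekar, S. Khot, L. Orecchia, N. Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, UC Berkeley, 2007.
\bibitem{LP} G. Last, M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Lep} D. L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete} 36, 1976.
\bibitem{McG} A. McGregor. Finding graph matchings in data streams. APPROX 2005.
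\bibitem{Muthu} S. Muthukrishnan. Data streams: Algorithms and applications. \emph{Found. Trends Theor. Comput. Sci.} 1, 2005.
\bibitem{PS} A. Paz, G. Schwartzman. A $(2+\varepsilon)$-approximation for maximum weight matching in the semi-streaming model. SODA 2017.
\bibitem{TZ} Z. G. Tang, Y. Zhang. A tight bound on online vertex cover under edge arrivals. arXiv:2608.04994, 2026.
\bibitem{Zelke} M. Zelke. Weighted matching in the semi-streaming model. arXiv:0709.3384, 2007.
\end{thebibliography}

\end{document}
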